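\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\allowdisplaybreaks

\begin{document}

\title[A short proof of integral Harnack-type estimates]{A short proof of the integral Harnack-type estimates for nonlocal doubly nonlinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the local boundedness theorem and the integral Harnack-type inequalities of Shang and Zhang for nonlocal doubly nonlinear fast diffusion equations. The $L^q$--$L^q$ inequality follows from Gronwall's lemma, with one bounded test function for each direction of time. The supremum estimate follows from a single De Giorgi recursion that uses no Sobolev embedding, and it holds without an a priori boundedness assumption. The decay rates near the extinction time are recovered as a consequence.
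\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $E\subset\R^N$ be bounded and open, and put $E_T:=E\times(0,T)$. We consider
\begin{equation}\label{pde}
\partial_t(|u|^{q-1}u)+\mathcal Lu=0\quad\text{in }E_T,\qquad 0<p-1<q,
\end{equation}
where
\[
\mathcal Lu(x,t)=\mathrm{P.V.}\int_{\R^N}K(x,y,t)|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))\,dy.
\]
The kernel is only assumed to be measurable and to satisfy, for some $s\in(0,1)$ and $\Lambda\ge1$,
\begin{equation}\label{kernel}
\Lambda^{-1}|x-y|^{-N-sp}\le K(x,y,t)=K(y,x,t)\le\Lambda|x-y|^{-N-sp}.
\end{equation}

Integral Harnack inequalities compare the local mass of a solution at two times, taken in either order. They go back to Herrero--Pierre \cite{HP} for the fast diffusion equation and to DiBenedetto--Herrero \cite{DH} for the singular $p$-Laplacian; see also \cite{DGV}. For \eqref{pde}, the case $q=1$ is due to Cassanello--Ciani--Iannizzotto \cite{CCI}, and the case $p=2$ to De Filippis \cite{DF} and Cassanello--De Filippis--Stanko \cite{CDS}. Shang and Zhang \cite{SZ} covered the whole range $0<p-1<q$, with tails that are merely integrable in time. A related supremum estimate appears in \cite{SSY}, and estimates of this kind are an input to the pointwise Harnack inequality of \cite{CDS2}.

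The purpose of this paper is to simplify the proofs of the three main estimates of \cite{SZ}. There, the $L^q$--$L^q$ inequality is obtained from a time-weighted energy estimate for a negative power of $u$, a second testing of the equation, H\"older's inequality and an iteration over radii. The supremum estimate requires a Caccioppoli inequality, a parabolic embedding and two De Giorgi iterations. It also distinguishes three ranges of the integrability exponent and treats $q<1$ and $q\ge1$ separately.

Our starting point is a two-point inequality, Lemma \ref{lem-pair}. If the test function is a cutoff times a monotone function of $u$, then a pair $(x,y)$ can contribute with the unfavorable sign only when $u(x)-u(y)$ is controlled by the increment of the cutoff. Such pairs can be estimated directly. We use this in two ways.

First, we take a monotone function with values in $[1,2]$. The time derivative then produces a quantity comparable to the local mass itself, and this quantity satisfies a linear differential inequality. No energy estimate or iteration is needed.

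Second, we take a truncated power. The favorable pairs are bounded from below by Chebyshev's inequality, which takes the place of the embedding. The resulting recursion gives qualitative and quantitative boundedness together, for all $q$, and one interpolation then reaches every admissible exponent.

Several ingredients are borrowed. Closing a differential inequality by means of a high power of the cutoff is the device of \cite{HP}. For the local equation, a weighted mass is also used, together with a negative-power energy estimate, by Cassanello--Henriques--Sch\"atzler--Liao \cite[Section 3]{CHSL}. Bounded monotone multipliers are familiar from equations with measure data \cite{BG}, and truncated powers from Moser's iteration. Absorbing the tail in a time-dependent level is an idea of Kassmann--Weidner \cite{KW}, used also in \cite{SZ}. The chain rule is proved by the convexity argument of Alt--Luckhaus \cite{AL}. Lemma \ref{lem-kernel} is a version for cubes of a bound of Savin and Valdinoci (see \cite[Lemma 6.1]{DPV}). Combining such a bound with Chebyshev's inequality is the idea behind a short proof of the fractional Sobolev inequality attributed to Brezis.

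\smallskip
We use the setting of \cite{SZ}. Let $K_\rho(x_0)$ be the cube with center $x_0$ and side length $\rho$, and let $Q_{\rho,\theta}=Q_{\rho,\theta}(x_0,t_0):=K_\rho(x_0)\times(t_0-\theta,t_0]$. The tails are
\[
\cT_\pm(u;x_0,R;t_1,t_2):=\int_{t_1}^{t_2}\int_{\R^N\setminus K_R(x_0)}\frac{u_\pm^{p-1}(y,t)}{|y-x_0|^{N+sp}}\,dydt.
\]
By the symmetry of $K$, the energy form can be written as
\begin{equation}\label{form}
\cE(u,\varphi,t)=\iint_{\{u(x)>u(y)\}}(u(x)-u(y))^{p-1}(\varphi(x)-\varphi(y))K(x,y,t)\,dxdy,
\end{equation}
where the time variable of $u$ and $\varphi$ is suppressed.

\begin{definition}
Let $u\in C_{\rm loc}(0,T;L^{q+1}_{\rm loc}(E))\cap L^p_{\rm loc}(0,T;W^{s,p}_{\rm loc}(E))$, and assume that $t\mapsto\int_{\R^N}|u(x,t)|^{p-1}(1+|x|)^{-N-sp}\,dx$ is locally integrable in $(0,T)$. We call $u$ a weak subsolution (supersolution) of \eqref{pde} if
\begin{equation}\label{weak}
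-\int_{t_1}^{t_2}\int_{E'}|u|^{q-1}u\,\partial_t\varphi\,dxdt+\int_{t_1}^{t_2}\cE(u,\varphi,t)\,dt\le(\ge)\ 0
\end{equation}
whenever $E'\Subset E$, $0<t_1<t_2<T$, and $\varphi\ge0$ belongs to $W_0^{1,q+1}(t_1,t_2;L^{q+1}(E'))\cap L^p(t_1,t_2;W^{s,p}_0(E'))$. Here $W_0^{s,p}(E')$ consists of the functions in $W^{s,p}(\R^N)$ that vanish outside $E'$. A weak solution satisfies both inequalities.
\end{definition}

In the statements below,
\[
\lambda_r:=N(p-1-q)+rsp,\qquad \omega:=\Big(\frac{\theta}{\rho^{sp}}\Big)^{\frac1{q+1-p}},\qquad \cT_\pm(R):=\cT_\pm(u;x_0,R;t_0-\theta,t_0),
\]
and the \emph{data} are $N,p,s,q,\Lambda$. We begin with the supremum estimate.

\begin{theorem}\label{thm-sup}
Let $r>0$ satisfy $\lambda_r>0$, and let $u$ be a weak subsolution of \eqref{pde} with $u\ge0$ in $Q_{\rho,\theta}\Subset E_T$. Then, with $\gamma$ depending only on the data and $r$,
\begin{equation}\label{sup}
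\sup_{Q_{\rho/2,\theta/2}}u\le\gamma\Big(\frac{\rho^{sp}}\theta\Big)^{\frac N{\lambda_r}}\Big(\fiint_{Q_{\rho,\theta}}u^r\,dxdt\Big)^{\frac{sp}{\lambda_r}}+\gamma\omega+\gamma\cT_+(\rho/2)^{\frac1q}.
\end{equation}
\end{theorem}

The next two results are the integral Harnack-type inequalities.

\begin{theorem}\label{thm-mass}
Let $u$ be a weak solution of \eqref{pde} with $u\ge0$ in $Q_{2\rho,\theta}\Subset E_T$. Then, with $\gamma$ depending only on the data,
\begin{align*}
\sup_{t_0-\theta<t<t_0}\int_{K_\rho(x_0)}u^q(x,t)\,dx\le{}&\gamma\inf_{t_0-\theta<t<t_0}\int_{K_{2\rho}(x_0)}u^q(x,t)\,dx\\
&+\gamma\rho^N\big[\omega^q+\cT_+(\rho/2)+\cT_-(\rho/2)\big].
\end{align*}
\end{theorem}

\begin{theorem}\label{thm-point}
If, in addition to the hypotheses of Theorem \ref{thm-mass}, $\lambda_q>0$, then
\begin{align*}
\sup_{Q_{\rho/2,\theta/2}}u\le{}&\gamma\theta^{-\frac N{\lambda_q}}\Big[\inf_{t_0-\theta<t<t_0}\int_{K_{2\rho}(x_0)}u^q(x,t)\,dx\Big]^{\frac{sp}{\lambda_q}}\\
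&+\gamma\omega\sum_\pm\max\big\{1,\omega^{-q}\cT_\pm(\rho/2)\big\}^{\frac{sp}{\lambda_q}},
\end{align*}
where $\gamma$ depends only on the data.
\end{theorem}

\begin{remark}
These statements contain Theorems 1.3, 1.6 and 1.7 of \cite{SZ}, respectively. The first of those assumes $r\ge1$ and, when $r>p(N+s(q+1))/N$, that $u$ is already locally bounded. Neither assumption is needed here. In the other two, nonnegativity on $K_{4\rho}(x_0)$ is relaxed to nonnegativity on $K_{2\rho}(x_0)$.
\end{remark}

We also recover the decay rates of \cite[Theorem 1.9]{SZ}. The bound for the extinction time of the Cauchy--Dirichlet problem in \cite[Theorem 1.8]{SZ} is independent of the Harnack-type estimates and is not revisited.

\begin{corollary}\label{cor-decay}
Let $u$ be a weak solution of \eqref{pde} with $u\ge0$ in $\R^N\times(0,T)$ and $u(\cdot,T_*)=0$ for some $T_*\in(0,T)$. Let $K_{2\rho}(x_0)\Subset E$ and $0<t<T_*$. Then, with $\gamma$ depending only on the data:
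\begin{itemize}
\item[(i)] $\displaystyle\int_{K_\rho(x_0)}u^q(x,t)\,dx+\rho^N\cT_+(u;x_0,\rho/2;t,T_*)\le\gamma\Big[\frac{(T_*-t)^q}{\rho^{\lambda_q}}\Big]^{\frac1{q+1-p}}$;
\item[(ii)] if $\lambda_q>0$, then $\displaystyle\sup_{K_{\rho/2}(x_0)}u\Big(\cdot,\frac{t+T_*}2\Big)\le\gamma\Big(\frac{T_*-t}{\rho^{sp}}\Big)^{\frac1{q+1-p}}$.
\end{itemize}
\end{corollary}

Section \ref{sec2} contains the elementary tools. Theorem \ref{thm-sup} is proved in Section \ref{sec3}. Section \ref{sec4} proves Theorem \ref{thm-mass}, independently of Section \ref{sec3}, and deduces Theorem \ref{thm-point}. Section \ref{sec5} treats the decay rates.

\section{Preliminaries}\label{sec2}

\subsection{Notation}
Suprema and infima are essential ones, and centers at the origin are omitted. Constants $\gamma$ depend on the data and on the integrability exponent under consideration. We let $\cE^\pm(t)$ be the integral \eqref{form} with $\varphi(x)-\varphi(y)$ replaced by $(\varphi(x)-\varphi(y))_\pm$. Thus $\cE^\pm\ge0$ and $\cE=\cE^+-\cE^-$. The tail at a fixed time is
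\[
\cS_\pm(R,t):=\int_{\R^N\setminus K_R}\frac{u_\pm^{p-1}(y,t)}{|y|^{N+sp}}\,dy.
\]

For $k>0$, the change of variables
\begin{equation}\label{scale}
u(x,t)\longmapsto k^{-1}u(x_0+\rho x,\,t_0+k^{q+1-p}\rho^{sp}t)
\end{equation}
preserves subsolutions and supersolutions, with a new kernel satisfying \eqref{kernel} for the same $\Lambda$. It replaces $\rho$ by $1$ and $\theta$ by $(\omega/k)^{q+1-p}$, and it multiplies the tails $\cT_\pm$ by $k^{-q}$. All the estimates we prove are invariant under \eqref{scale}. In particular, each term of \eqref{sup} is divided by $k$.

If $0\le\zeta\le1$ is supported in $K_2$ and has Lipschitz constant at most $l\ge1$, then, since $sp<p$,
\begin{equation}\label{cutoff}
\int_{\R^N}|\zeta(x)-\zeta(y)|^pK(x,y,t)\,dy\le\frac{\gamma\, l^p}{(1+|x|)^{N+sp}}\qquad\text{for a.e. }x\in\R^N.
\end{equation}

\subsection{Technical lemmas}
The first lemma bounds the pairs with the unfavorable sign.

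\begin{lemma}\label{lem-pair}
Let $\beta\ge p$, $\xi_1,\xi_2,h\ge0$, $0<F_1\le F_2$ and $0\le d\le h(1-F_1/F_2)$. Then
\[
d^{p-1}\big(\xi_1^\beta F_1-\xi_2^\beta F_2\big)_+\le\beta^ph^{p-1}F_1\,\xi_1^{\beta-p}|\xi_1-\xi_2|^p.
\]
\end{lemma}

\begin{proof}
We may assume $\xi_1^\beta F_1>\xi_2^\beta F_2$, so that $e:=1-\xi_2/\xi_1\in(0,1]$. By Bernoulli's inequality, $F_1/F_2>(1-e)^\beta\ge1-\beta e$. Hence $d\le\beta he$. Also,
\[
\xi_1^\beta F_1-\xi_2^\beta F_2\le F_1(\xi_1^\beta-\xi_2^\beta)\le\beta eF_1\xi_1^\beta.
\]
The claim follows from these two bounds.
\end{proof}

The second lemma will be used for the pairs with the favorable sign.

\begin{lemma}\label{lem-kernel}
Let $D$ be a cube of side length at least $1/2$, let $x\in D$, and let $B\subset D$ satisfy $|B|\le\mu$ with $\mu>0$. Then
\[
\mu^{-\frac{sp}N}\le\gamma\Big(1+\int_{D\setminus B}\frac{dy}{|x-y|^{N+sp}}\Big).
\]
\end{lemma}

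\begin{proof}
If $2\mu\ge|D|$, the left-hand side is at most $\gamma$. Otherwise, shrink $D$ towards $x$ to a cube of measure $2\mu$. At least half of this cube lies outside $B$, and its diameter is $\sqrt N(2\mu)^{1/N}$.
\end{proof}

We shall also use the usual lemma on geometric convergence \cite[Chapter I, Lemma 4.1]{D}. It follows by induction.

\begin{lemma}\label{lem-geom}
Let $C,\alpha>0$ and $b>1$. If $Z_i\ge0$, $Z_{i+1}\le Cb^iZ_i^{1+\alpha}$ for all $i\ge0$, and $Z_0\le C^{-1/\alpha}b^{-1/\alpha^2}$, then $Z_i\le b^{-i/\alpha}Z_0$ for all $i$.
\end{lemma}

\subsection{Time mollification}
The following chain rule justifies all our test functions.

\begin{lemma}\label{lem-chain}
Let $u$ be a weak subsolution with $u\ge0$ in $K_\rho\times[t_1,t_2]\Subset E_T$. Let $\xi\ge0$ be Lipschitz with compact support in $K_\rho$, and let $\ell$ be absolutely continuous on $[t_1,t_2]$. Let $f:\R\to[0,\infty)$ be continuous and nondecreasing, and assume that $z\mapsto f(z^q-\ell(t))$ is Lipschitz on $[0,\infty)$, uniformly in $t$. Put
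\[
w=u^q-\ell,\qquad\varphi=\xi f(w),\qquad G(v)=\int_0^vf,\qquad H(t)=\int\xi\,G(w(x,t))\,dx.
\]
Then $H$ is continuous on $[t_1,t_2]$ and, in the sense of distributions,
\begin{equation}\label{chain}
H'(t)+\ell'(t)\int\varphi\,dx+\cE(u,\varphi,t)\le0.
\end{equation}
If instead $u$ is a supersolution and $f$ is nonincreasing, the reverse inequality holds.
\end{lemma}

\begin{proof}
The Lipschitz assumption gives $\varphi\in L^\infty(t_1,t_2;L^{q+1})\cap L^p(t_1,t_2;W_0^{s,p}(K_\rho))$ and $|G(w)|\le C(1+u^{q+1})$. In particular, $H$ is continuous.

Fix $h>0$ and $t$ with $\varphi(t):=\varphi(\cdot,t)\in W^{s,p}_0(K_\rho)$. In \eqref{weak}, use the fixed function $\varphi(t)$ multiplied by piecewise linear approximations of $\chi_{(t-h,t)}$. Since $G$ is convex, we obtain
\begin{align*}
H(t)-H(t-h)&\le\int\big(w(x,t)-w(x,t-h)\big)\varphi(x,t)\,dx\\
&\le-\int_{t-h}^t\Big[\ell'(\tau)\int\varphi(x,t)\,dx+\cE(u,\varphi(t),\tau)\Big]d\tau.
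\end{align*}
Separating the pairs in $K_\rho\times K_\rho$ from the others, we can write the bracket as
\[
\iint_{K_\rho\times K_\rho}P(x,y,\tau)\frac{\varphi(x,t)-\varphi(y,t)}{|x-y|^{(N+sp)/p}}\,dxdy+\int_{\operatorname{supp}\xi}V(x,\tau)\varphi(x,t)\,dx,
\]
where $P\in L^{p/(p-1)}(K_\rho\times K_\rho\times(t_1,t_2))$ and
\[
|V(x,\tau)|\le|\ell'(\tau)|+C\big(u^{p-1}(x,\tau)+\cS_+(\rho,\tau)+\cS_-(\rho,\tau)\big).
\]
As $p-1<q$, we have $V\in L^1(t_1,t_2;L^{(q+1)/q}(\operatorname{supp}\xi))$. The averages of $P$ and $V$ over $(t-h,t)$ converge to $P$ and $V$ in these spaces as $h\to0$. Dividing by $h$, integrating against a nonnegative function in $C_c^\infty(t_1,t_2)$ and letting $h\to0$ therefore gives \eqref{chain}. In the second case $G$ is concave, and both inequalities above are reversed.
\end{proof}

\section{Energy estimate and local boundedness}\label{sec3}

\subsection{The estimate for large exponents}

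\begin{proposition}\label{prop-DG}
Let $m\ge q+1$ and $\lambda_m>0$. Let $u$ be a weak subsolution with $u\ge0$ in $Q_{\rho,\theta}\Subset E_T$ and $u\in L^m(Q_{\rho,\theta})$. Then
\begin{align*}
\sup_{Q_{\rho/2,\theta/2}}u\le{}&\gamma\Big(\frac{\rho^{sp}}\theta\Big)^{\frac N{\lambda_m}}\Big(\fiint_{Q_{\rho,\theta}}u^m\,dxdt\Big)^{\frac{sp}{\lambda_m}}+\gamma\omega\\
&+\gamma\Big(\cT_+(\rho)+\frac\theta{\rho^{sp}}\sup_{t_0-\theta<t<t_0}\fint_{K_\rho(x_0)}u^{p-1}(x,t)\,dx\Big)^{\frac1q}.
\end{align*}
\end{proposition}

\begin{proof}
The right-hand side is finite by the definition of a subsolution. Choose $C_0$, depending only on the data, such that $K(x,y,t)\le C_0|x|^{-N-sp}$ for $x\notin K_1$ and $y\in K_{3/4}$. Apply \eqref{scale} with $k$ equal to a large multiple of the sum of the three terms on the right. We may then assume that $\rho=1$, $(x_0,t_0)=(0,0)$ and
\begin{equation}\label{normal}
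\theta\le1,\quad C_0\cT_+(1)\le1,\quad\sup_t\int_{K_1}u^{p-1}dx\le\frac1\theta,\quad\fiint_{Q_{1,\theta}}u^m\,dxdt\le\delta\theta^{\frac N{sp}},
\end{equation}
where $\delta>0$ will be fixed in terms of the data and $m$. It suffices to show that $u^q\le3$ in $Q_{1/2,\theta/2}$.

Set
\[
\ell(t)=C_0\int_{-\theta}^t\cS_+(1,\tau)\,d\tau\in[0,1],\qquad w=u^q-\ell.
\]
Wherever $w>1$, we have $u>1$ and $w\le u^q\le2w$. For $j\ge0$ define
\[
\sigma_j=\tfrac12+2^{-j-2},\qquad D_j=K_{\sigma_j},\qquad J_j=(-\sigma_j\theta,0],\qquad k_j=2-2^{-j},
\]
\[
I_j(t)=\int_{D_j\cap\{w(\cdot,t)>k_j\}}u^m\,dx,\qquad Y_j=\frac1\theta\int_{J_j}I_j\,dt.
\]
In this proof, $X\lesssim X'$ means $X\le\gamma b^jX'$, with $\gamma,b>1$ depending only on the data and $m$. We may assume that every $Y_j$ is positive, since otherwise the claim already holds.

\smallskip
\textbf{Step 1: energy estimate.} Fix $j$ and $L\ge1$. Let $f(v)=0$ for $v\le k_j$, and
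\[
f(v)=\Big(1-\frac{k_j}v\Big)v^{\frac1q}\min\{v,L\}^{\frac{m-q-1}q}\qquad\text{for }v>k_j.
\]
This function and its primitive $G$ have the following properties.
\begin{itemize}
\item[(a)] The map $z\mapsto f(z^q-\ell)$ is uniformly Lipschitz, because $0\le f'(v)\le C(L)v^{1/q-1}$ and $v\le z^q\le2v$ when $v=z^q-\ell>1$. Its quotient by $z$ is nondecreasing, because $v^{1/q}/z=(1-\ell z^{-q})^{1/q}$.
\item[(b)] $f(w)\le u^{m-q}$ and $G(w)\le u^m$, and both vanish where $w\le k_j$.
\item[(c)] As $L\to\infty$, $f(w)$ and $G(w)$ increase. On $\{w>k_{j+1}\}$, where $1-k_j/w\ge2^{-j-2}$, their limits are $\gtrsim u^{m-q}$ and $\gtrsim u^m$, respectively.
\end{itemize}
Let $0\le\zeta\le1$ equal $1$ on $D_{j+2}$ and $0$ outside $D_{j+1}$, with $|\nabla\zeta|\lesssim1$. We use Lemma \ref{lem-chain} with $\varphi=\zeta^pf(w)$ and $H=\int\zeta^pG(w)\,dx$.

A pair contributes to $\cE^-$ only if $u(x)>u(y)$ and $\varphi(y)>\varphi(x)$. In that case $y\in D_{j+1}$ and $w(y)>k_j$.

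If $x\in D_j$, then also $w(x)>k_j$, and (a) gives $f(w(y))/f(w(x))\le u(y)/u(x)$. Apply Lemma \ref{lem-pair} with $F_1=f(w(y))$, $F_2=f(w(x))$, $h=u(x)$ and $\beta=p$. Using (b), $u(x)>1$ and $p-1<q$, we find
\[
(u(x)-u(y))^{p-1}(\varphi(y)-\varphi(x))\le p^pu(x)^m|\zeta(x)-\zeta(y)|^p.
\]
By \eqref{cutoff}, these pairs contribute $\lesssim I_j(t)$.

If $x\notin D_j$, the same product is at most $u_+^{p-1}(x)\varphi(y)$. For $x\in K_1\setminus D_j$ we have $K(x,y,t)\lesssim1$, so by \eqref{normal} and (b) these pairs contribute $\lesssim\theta^{-1}\int\varphi\,dy\le\theta^{-1}I_j(t)$. By the choice of $C_0$, the pairs with $x\notin K_1$ contribute at most $\ell'(t)\int\varphi\,dy$. This cancels against the second term of \eqref{chain}.

Altogether,
\[
H'+\cE^+\lesssim\theta^{-1}I_j,\qquad0\le H\le I_j.
\]
Multiply by a time cutoff that vanishes at $-\sigma_j\theta$, equals $1$ on $J_{j+2}$ and has slope $\lesssim\theta^{-1}$. Integration gives, uniformly in $L$,
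\begin{equation}\label{energy}
\sup_{J_{j+2}}H+\int_{J_{j+2}}\cE^+\,dt\lesssim Y_j.
\end{equation}

\smallskip
\textbf{Step 2: the recursion.} Let $A=(D_{j+2}\times J_{j+2})\cap\{w>k_{j+2}\}$ and $\eta=(1-2^{-j-4})^{1/q}$. Then $\eta\gtrsim1$ and $1-\eta\gtrsim1$. For $(x,t)\in A$ put
\[
B_{x,t}=\{y\in D_{j+2}:u(y,t)>\eta\,u(x,t)\}.
\]
For $y\in B_{x,t}$ we have
\[
w(y,t)>\eta^q(k_{j+2}+\ell)-\ell\ge k_{j+2}-3\cdot2^{-j-4}>k_{j+1}.
\]
For $y\in D_{j+2}\setminus B_{x,t}$, property (a) gives
\[
u(x)-u(y)\ge(1-\eta)u(x),\qquad\varphi(x)-\varphi(y)\ge(1-\eta)f(w(x)).
\]
We use the first fact to bound $H$ from below, and the second to bound $\cE^+$ from below. Letting $L\to\infty$ in \eqref{energy}, we obtain from (c) and monotone convergence
\begin{gather}
|B_{x,t}|\lesssim Y_j\,u(x,t)^{-m}\qquad\text{for a.e. }(x,t)\in A,\label{cheb}\\
\iint_Au^{m-q+p-1}(x,t)\Big(1+\int_{D_{j+2}\setminus B_{x,t}}\frac{dy}{|x-y|^{N+sp}}\Big)dxdt\lesssim Y_j.\label{good}
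\end{gather}
The summand $1$ may be included because $u^{m-q+p-1}\le u^m$ on $A$ and $\theta\le1$.

By \eqref{cheb} and Lemma \ref{lem-kernel}, the parenthesis in \eqref{good} is $\gtrsim(u^m/Y_j)^{sp/N}$. Since
\[
m-q+p-1+\frac{msp}N=m+\frac{\lambda_m}N\ge m
\]
and $u>1$ on $A$, it follows that
\[
Y_{j+2}\le\gamma b^j\theta^{-1}Y_j^{1+\frac{sp}N}.
\]
By \eqref{normal}, $Y_0\le\delta\theta^{N/(sp)}$. For small $\delta$, Lemma \ref{lem-geom} yields $Y_{2i}\to0$. Thus $w\le2$, and hence $u^q\le3$, a.e. in $Q_{1/2,\theta/2}$.
\end{proof}

\subsection{Local boundedness}

\begin{proof}[Proof of Theorem \ref{thm-sup}]
We may assume that the right-hand side of \eqref{sup} is finite. Then $u\in L^m(Q_{\rho,\theta})$ for $m=\max\{r,q+1\}$, and $\lambda_m=\lambda_r+(m-r)sp>0$. By \eqref{scale}, it is enough to prove $u\le\gamma$ in $Q_{1/2,\theta/2}$ when
\[
\rho=1,\qquad\theta\le1,\qquad\cT_+(1/2)\le1,\qquad\fiint_{Q_{1,\theta}}u^r\,dxdt\le\theta^{\frac N{sp}}.
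\]
Put $M(\sigma)=1+\sup_{Q_{\sigma,\sigma\theta}}u$. Proposition \ref{prop-DG} and a finite covering show that $M(3/4)<\infty$.

Let $1/2\le\sigma<\sigma+d\le3/4$ and write $M=M(\sigma+d)$. For $(x,t)\in Q_{\sigma,\sigma\theta}$, the cylinder $Q'=Q_{d,d\theta}(x,t)$ lies in $Q_{\sigma+d,(\sigma+d)\theta}$. Hence $u\le M$ in $Q'$ and
\[
\fiint_{Q'}u^m\le d^{-N-1}M^{m-r}\theta^{\frac N{sp}},\qquad\cT_+(u;x,d;t-d\theta,t)\le\gamma d^{-N-sp}M^{p-1}.
\]
For the tail we used $u\le M$ on $K_{1/2}\times(t-d\theta,t]$, and $|y|\le\gamma d^{-1}|y-x|$ for $y\notin K_{1/2}\cup K_d(x)$.

Now apply Proposition \ref{prop-DG} in these cylinders. The negative power of $\theta$ in its first term cancels, and we get
\[
M(\sigma)\le\gamma d^{-\kappa}M(\sigma+d)^\vartheta,\qquad\vartheta:=\max\Big\{\frac{(m-r)sp}{\lambda_m},\frac{p-1}q\Big\}<1,
\]
with $\kappa$ depending only on the data and $r$. Taking $\sigma=\frac34-2^{-i-2}$ and $d=2^{-i-3}$ for $i=0,\dots,n-1$ gives
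\[
M(1/2)\le M(3/4)^{\vartheta^n}\prod_{i=0}^{n-1}\big(\gamma2^{\kappa(i+3)}\big)^{\vartheta^i}.
\]
As $n\to\infty$, the first factor tends to $1$ and the product converges.
\end{proof}

\section{Integral-type Harnack inequality}\label{sec4}

We prove one estimate for each direction of time.

\begin{proposition}\label{prop-mass}
Let $u\ge0$ in $Q_{2\rho,\theta}\Subset E_T$.
\begin{itemize}
\item[(i)] If $u$ is a weak subsolution, then
\[
\int_{K_\rho(x_0)}u^q(x,t_0)\,dx\le\gamma\int_{K_{2\rho}(x_0)}u^q(x,t_0-\theta)\,dx+\gamma\rho^N\big[\omega^q+\cT_+(\rho)\big].
\]
\item[(ii)] If $u$ is a weak supersolution, then
\[
\int_{K_\rho(x_0)}u^q(x,t_0-\theta)\,dx\le\gamma\int_{K_{2\rho}(x_0)}u^q(x,t_0)\,dx+\gamma\rho^N\big[\omega^q+\cT_-(2\rho)\big].
\]
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{scale} with $k=\omega$, we may take $\rho=\theta=1$ and $(x_0,t_0)=(0,0)$. Fix $\varepsilon>0$ such that $\nu:=(1+\varepsilon)(p-1)<q$, and let $\beta=pq/(q-\nu)>p$. Let $0\le\zeta\le1$ be a fixed Lipschitz function that equals $1$ on $K_1$ and has compact support in $K_2$. Our test function is
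\[
\varphi=\zeta^\beta g(u),\qquad g(z)=\begin{cases}2-(1+z)^{-\varepsilon}&\text{in case (i)},\\1+(1+z)^{-\varepsilon}&\text{in case (ii)}.\end{cases}
\]
Lemma \ref{lem-chain} applies with $\ell=0$ and $f(v)=g(v_+^{1/q})$. Since $1\le g\le2$,
\begin{equation}\label{Hmass}
\int_{K_1}u^q\,dx\le\int\zeta^\beta u^q\,dx\le H(t)\le2\int_{K_2}u^q\,dx.
\end{equation}
The exponent $\beta$ was chosen so that
\[
W:=(1+u)^\nu\zeta^{\beta-p}=\big((1+u)^q\zeta^\beta\big)^{\nu/q}.
\]
We set $W=0$ outside $K_2$. Since $\nu<q$,
\begin{equation}\label{W}
\int W\,dx\le\gamma(1+H).
\end{equation}
Finally, if $u(x)>u(y)\ge0$, the mean value theorem gives
\[
|g(u(x))-g(u(y))|\ge\varepsilon(1+u(x))^{-1-\varepsilon}(u(x)-u(y)).
\]
So Lemma \ref{lem-pair} applies to such a pair, with $F_1\le F_2$ the two values of $g$ and with $h=2\varepsilon^{-1}(1+u(x))^{1+\varepsilon}$. Note that $h^{p-1}\le\gamma(1+u(x))^\nu$.

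\smallskip
\textbf{Case (i).} Consider a pair contributing to $\cE^-$, so that $u(x)>u(y)$ and $\varphi(y)>\varphi(x)$. Then $\zeta(y)>0$, and so $u(y)\ge0$. Since $g$ is increasing, $\zeta(x)<\zeta(y)$, and in particular $x\notin K_1$.

If $\zeta(y)\le2\zeta(x)$, we use Lemma \ref{lem-pair} with $\xi_1=\zeta(y)$ and $\xi_2=\zeta(x)$. If $\zeta(y)>2\zeta(x)$, we use $\varphi(y)\le2\zeta(y)^p\le2^{p+1}|\zeta(x)-\zeta(y)|^p$. Either way,
\[
(u(x)-u(y))^{p-1}(\varphi(y)-\varphi(x))\le\gamma\big[W(x)+u_+^{p-1}(x)\chi_{\R^N\setminus K_1}(x)\big]|\zeta(x)-\zeta(y)|^p.
\]
Integrating and using \eqref{chain}, \eqref{cutoff} and \eqref{W}, we get
\[
H'\le\cE^-\le\gamma\big(1+H+\cS_+(1,t)\big).
\]
Gronwall's lemma on $[-1,0]$ and \eqref{Hmass} prove (i).

\smallskip
\textbf{Case (ii).} Consider a pair contributing to $\cE^+$, so that $u(x)>u(y)$ and $\varphi(x)>\varphi(y)$. Then $\zeta(x)>0$, and so $u(x)\ge0$.

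If $u(y)\ge0$, we use Lemma \ref{lem-pair} with $\xi_1=\zeta(x)$ and $\xi_2=\zeta(y)$, recalling that $g$ is now decreasing. If $u(y)<0$, then $y\notin K_2$ and $\zeta(y)=0$, so that $\varphi(x)\le2\zeta(x)^{\beta-p}|\zeta(x)-\zeta(y)|^p$. Either way,
\[
(u(x)-u(y))^{p-1}(\varphi(x)-\varphi(y))\le\gamma\big[W(x)+u_-^{p-1}(y)\big]|\zeta(x)-\zeta(y)|^p.
\]
Since $u_-=0$ in $K_2$, the reverse of \eqref{chain}, together with \eqref{cutoff} and \eqref{W}, gives
\[
-H'+\cE^-\le\cE^+\le\gamma\big(1+H+\cS_-(2,t)\big).
\]
Gronwall's lemma, applied backward from $t=0$, yields
\begin{equation}\label{back}
\sup_{[-1,0]}H+\int_{-1}^0\cE^-\,dt\le\gamma\big(1+H(0)+\cT_-(2)\big).
\end{equation}
In view of \eqref{Hmass}, this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-mass}]
Let $t,t'\in(t_0-\theta,t_0)$ be distinct. Apply Proposition \ref{prop-mass} on the interval between them, using (i) if $t'<t$ and (ii) if $t<t'$. The error terms only increase when the time interval is enlarged or the radius of the tail is decreased. Hence
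\[
\int_{K_\rho(x_0)}u^q(x,t)\,dx\le\gamma\int_{K_{2\rho}(x_0)}u^q(x,t')\,dx+\gamma\rho^N\big[\omega^q+\cT_+(\rho/2)+\cT_-(\rho/2)\big].
\]
This is trivially true for $t=t'$ as well. Take the supremum over $t$ and the infimum over $t'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-point}]
By \eqref{scale} we may take $\rho=\theta=\omega=1$. Use Theorem \ref{thm-sup} with $r=q$, and estimate the mean value of $u^q$ by Theorem \ref{thm-mass}. Since $sp/\lambda_q>1/q$, the remaining terms $1$ and $\cT_+(1/2)^{1/q}$ are at most $\max\{1,\cT_+(1/2)\}^{sp/\lambda_q}$.
\end{proof}

\section{Decay rates}\label{sec5}

The bound for the positive tail comes from the term $\cE^-$ in \eqref{back}, which has not been used so far.

\begin{proof}[Proof of Corollary \ref{cor-decay}]
Take $t_0=T_*$ and $\theta=T_*-t$. Rescale as in the proof of Proposition \ref{prop-mass} and keep the notation of Case (ii). Now $H(0)=0$ and $u_-\equiv0$, so \eqref{back} gives $\sup H+\int_{-1}^0\cE^-\,d\tau\le\gamma$.

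Let $\Omega=\{\zeta^\beta>1/4\}$, so that $K_1\subset\Omega\subset K_2$. For $x\notin\Omega$ and $y\in K_1$ we have $\varphi(y)-\varphi(x)\ge1/2$ and $K(x,y,\tau)\ge\gamma^{-1}(1+|x|)^{-N-sp}$. Moreover,
\[
u^{p-1}(x)\le\gamma(u(x)-u(y))_+^{p-1}+\gamma u^{p-1}(y).
\]
Integrating over these pairs and adding the contribution of $x\in\Omega$, we find
\[
\int_{\R^N}\frac{u^{p-1}(x,\tau)}{(1+|x|)^{N+sp}}\,dx\le\gamma\cE^-(\tau)+\gamma\int_\Omega u^{p-1}\,dx\le\gamma\big(\cE^-(\tau)+1+H(\tau)\big).
\]
Thus $\cT_+(1/2)\le\gamma$, while $\int_{K_1}u^q(x,-1)\,dx\le\gamma$ by \eqref{Hmass}. Scaling back gives (i), because $\rho^N\omega^q=(\theta^q\rho^{-\lambda_q})^{1/(q+1-p)}$.

For (ii), apply Theorem \ref{thm-point}. The infimum vanishes by time continuity, $\cT_-=0$, and $\cT_+(\rho/2)\le\gamma\omega^q$ by (i). Hence $u\le\gamma\omega$ in $Q_{\rho/2,\theta/2}$. By continuity in $L^{q+1}$, the bound also holds at the time $(t+T_*)/2$.
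\end{proof}

\end{document}
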